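\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Gromov width of generalized Bott manifolds]
{A short computation of the Gromov width of generalized Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hwang, Lee and Suh expressed the Gromov width of a generalized Bott manifold
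through the inequalities of its moment polytope. We give a short proof of
their formula. The lower bound comes from an induction that adds vertices to a
simplex, together with one explicit map of the plane. The upper bound comes
from the line through two points of a projective space.
\end{abstract}

\maketitle

\section{Introduction}

Gromov's nonsqueezing theorem~\cite{Gr85} shows that volume is not the only
obstruction to embedding a ball symplectically. The largest size that does fit
into a symplectic manifold $(M^{2n},\omega)$ is measured by the
\textbf{Gromov width}
\[
 w_G(M):=\sup\{\pi r^2\mid B^{2n}(r)\text{ embeds symplectically into }M\}.
\]
For a toric manifold, lower bounds can be obtained from simplices in the moment
polytope, and upper bounds from holomorphic spheres through a prescribed point.
Hwang, Lee and Suh~\cite{HLS} proved that the two bounds meet for generalized
Bott manifolds.

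We state their result in their notation. The moment polytope of an $m$-stage
generalized Bott manifold has the combinatorial type of
$\Delta^{n_1}\times\dots\times\Delta^{n_m}$. Put $n=n_1+\dots+n_m$ and write
the polytope as
\begin{equation}\label{eq:P}
 P=\{x\in\R^n\mid \langle x,u_\ell^k\rangle\le\lambda_\ell^k
 \text{ for }1\le\ell\le m,\ 0\le k\le n_\ell\}.
\end{equation}
Here the $\lambda_\ell^k$ are real, and
$u_\ell^0,\dots,u_\ell^{n_\ell}$ are the primitive normals of the facets that
come from the $\ell$th factor. Let
\[
 u(\ell):=\sum_{k=0}^{n_\ell}u_\ell^k,\qquad
 \lambda(\ell):=\sum_{k=0}^{n_\ell}\lambda_\ell^k .
\]

\begin{theorem}[{\cite[Theorem~1.1]{HLS}}]\label{thm:main}
Every generalized Bott manifold $M$ with moment polytope~\eqref{eq:P} satisfies
\[
 w_G(M)=\min\{\lambda(\ell)\mid u(\ell)=0\}.
\]
\end{theorem}

The upper bound in~\cite{HLS} rests on the Seidel representation, on a
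torus-invariant variant of the results of McDuff and Tolman~\cite{MT06}, and on
a divisibility property of the resulting quantum corrections. Bonala and
Cupit-Foutou~\cite{BCF} later proved a much more general bound, valid for all
uniruled projective manifolds. They reduce to rational K\"ahler classes by
semicontinuity, and then apply the theory of free and minimal rational curves
and an argument of Koll\'ar and Ruan. The lower bound in~\cite{HLS} is obtained
by prescribing the vertices of a simplex from the signs of the entries of the
$u_\ell^0$. One then compares the numbers $\lambda_\ell^k$ along ``admissible
sequences'' of indices to show that these vertices lie in~$P$.

None of these steps is needed below. Theorem~\ref{thm:main} is the conjunction
of Propositions~\ref{prop:ball} and~\ref{prop:simplex}, which give the lower
bound, and Proposition~\ref{prop:upper}, which gives the upper bound. For the
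lower bound we observe that a positive, nonconstant affine function with
integral linear part exceeds $\lambda$ at some vertex of any simplex of size
$\lambda$. This allows the simplex to grow one stage at a time. For the upper
bound we observe that $u(\ell)=0$ makes $M$ a $\PP^{n_\ell}$-bundle. The
relevant Gromov--Witten invariant then counts the solutions of an invertible
linear system.

Apart from textbook material, our only input is the existence of genus zero
Gromov--Witten invariants, recalled in Theorem~\ref{thm:vfc}. Both earlier
proofs of the upper bound depend on it too, and we do not remove this
dependence.

Several of the ideas have precedents. Proposition~\ref{prop:ball} is Traynor's
trick~\cite{Tr95,Sch05}, for which we supply a closed formula, and
Proposition~\ref{prop:gromov} is Gromov's argument. Lemma~\ref{lem:count} is an
elementary instance of the known principle that a fibration with uniruled
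fibers is uniruled; see~\cite{LR09}. Induction along projections of a polytope
was used by Ito~\cite{Ito14,Ito26} to bound Seshadri constants, and through
them Gromov widths, from below. The induction here has a similar shape, but it
produces a simplex directly and involves no Seshadri constants.

\section{Generalized Bott manifolds}\label{sec:GBM}

An $m$-stage \textbf{generalized Bott manifold}~\cite{CMS10} is obtained from a
point in $m$ steps, the $\ell$th of which projectivizes a sum of $n_\ell+1$
holomorphic line bundles. It is a smooth projective toric variety. Let
$e_\ell^k$, for $1\le\ell\le m$ and $1\le k\le n_\ell$, be the standard basis
of $\Z^n$. The rays of the fan are generated by
\begin{equation}\label{eq:rays}
 u_\ell^k=e_\ell^k\quad(k\ge1),\qquad
 u_\ell^0=-\sum_{k=1}^{n_\ell}e_\ell^k
 +\sum_{j>\ell}\sum_{k=1}^{n_j}a_{j,\ell}^{(k)}e_j^k ,
\end{equation}
where the $a_{j,\ell}^{(k)}$ are arbitrary integers. A set of rays spans a cone
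exactly when it omits at least one of $u_\ell^0,\dots,u_\ell^{n_\ell}$ for each
$\ell$. The polytope $P$ in~\eqref{eq:P} has this fan as its normal fan. Note
that $u(\ell)=0$ if and only if $a_{j,\ell}^{(k)}=0$ for all $j>\ell$ and all
$k$. In particular $u(m)=0$.

We use three standard facts of toric geometry, with $T^n=(\R/\Z)^n$.
\begin{enumerate}
\item[(T1)] $M$ is the quotient of $\prod_{j=1}^m(\C^{n_j+1}\setminus\{0\})$ by
a free action of $(\C^*)^m$ \cite[Section~5.1]{CLS11}. In coordinates
$z_j=(z_j^0,\dots,z_j^{n_j})$, the $\ell$th factor $t_\ell$ multiplies $z_\ell$
by $t_\ell$, multiplies $z_j^k$ by $t_\ell^{-a_{j,\ell}^{(k)}}$ for $j>\ell$
and $k\ge1$, and fixes all other coordinates.
\item[(T2)] The symplectic form $\omega$ determined by $P$ is K\"ahler, and
$[\omega]=\sum_{j,k}\lambda_j^k[D_j^k]$ with $D_j^k=\{z_j^k=0\}$
\cite{Gui94}.
\item[(T3)] The preimage of $\Int P$ under the moment map is symplectomorphic
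to $\Int P\times T^n$ with its standard form \cite[Remark~IV.4.19]{Aud04}.
\end{enumerate}

Each half of the proof needs one description of $M$. For the lower bound, use
the coordinates $y_\ell^k:=\lambda_\ell^k-\langle x,e_\ell^k\rangle$ on $\R^n$.
Write $y_\ell=(y_\ell^1,\dots,y_\ell^{n_\ell})$ and
$|y_\ell|_1=\sum_k y_\ell^k$, and set
\[
 h_\ell:=\sum_{k=0}^{n_\ell}\bigl(\lambda_\ell^k-\langle x,u_\ell^k\rangle\bigr)
 =\lambda(\ell)-\langle x,u(\ell)\rangle .
\]
By~\eqref{eq:rays}, $h_\ell$ is an affine function of $y_{\ell+1},\dots,y_m$
with integral linear part. It is constant exactly when $u(\ell)=0$, and then
its value is $\lambda(\ell)$. In these terms
\begin{equation}\label{eq:tower}
 P=\{y\in\R^n_{\ge0}\mid |y_\ell|_1\le h_\ell(y_{\ell+1},\dots,y_m)
 \text{ for }1\le\ell\le m\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:positive}
 h_\ell>0\quad\text{on }P .
\end{equation}
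Indeed, the summands of $h_\ell$ are nonnegative on $P$, and they cannot all
vanish at one point because $u_\ell^0,\dots,u_\ell^{n_\ell}$ lie in no common
cone of the normal fan.

For the upper bound we use the following description.

\begin{lemma}\label{lem:bundle}
If $u(\ell)=0$, then $M=\PP(\underline{\C}\oplus E)$ for a holomorphic vector
bundle $E$ of rank $n_\ell$ over a projective manifold $N$. A line in a fiber
has symplectic area $\lambda(\ell)$.
\end{lemma}

\begin{proof}
In (T1) the factor $t_\ell$ now acts on $z_\ell$ alone. Dividing by it first,
we get
\[
 M=\Bigl(\PP^{n_\ell}\times\prod_{j\ne\ell}(\C^{n_j+1}\setminus\{0\})\Bigr)
 \Big/(\C^*)^{m-1}.
\]
On the product over $j\ne\ell$ the action is again of the form (T1), so its
quotient $N$ is an $(m-1)$-stage generalized Bott manifold. On the coordinates
$z_\ell$ the action is linear and diagonal, and it fixes $z_\ell^0$. This gives
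the bundle. A general line in a general fiber meets each $D_\ell^k$ once,
transversally, and misses $D_j^k$ for $j\ne\ell$. By (T2) its area is
$\lambda(\ell)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we first place a ball over a simplex, and then find the simplex
in~$P$.

\begin{definition}
A \textbf{simplex of size $\rho$} in $\R^d$ is the convex hull of points
$v_0,\dots,v_d$ such that the vectors $(v_i-v_0)/\rho$, $1\le i\le d$, form a
basis of $\Z^d$.
\end{definition}

This condition does not depend on which vertex is called $v_0$.

\begin{proposition}\label{prop:ball}
If $P$ contains a simplex of size $\rho$, then $w_G(M)\ge\rho$.
\end{proposition}

\begin{proof}
A translation and an element of $\mathrm{GL}(n,\Z)$ take the simplex to
$\{a\in\R^n_{\ge0}\mid\sum a_i\le\rho\}$. By (T3) and the polar coordinates
$\zeta_i=\sqrt{a_i/\pi}\,e^{2\pi\sqrt{-1}\alpha_i}$, an open subset of $M$ is
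therefore symplectomorphic to
\[
 W=\{\zeta\in(\C^*)^n\mid\pi|\zeta|^2<\rho\}.
\]
Let $\pi r^2<\rho$. For $\delta>0$ define a diffeomorphism $\sigma$ of
$\R^2=\C$ by
\[
 \sigma(s,t)=\Bigl(\frac{s}{g'(t)}+\delta r,\ g(t)\Bigr),
 \qquad g(t)=t+\delta\tanh\frac{t}{\delta^2}.
\]
Its Jacobian determinant is $1$. Since $g'(0)=1+1/\delta$, its only zero is
$(-(1+\delta)r,0)$, which lies outside the disc of radius $r$. Since $g'\ge1$
and $|g(t)-t|\le\delta$, we have $|\sigma(\zeta)|\le|\zeta|+\delta(r+1)$ for
all $\zeta\in\C$. Hence $\sigma\times\dots\times\sigma$ embeds $B^{2n}(r)$
symplectically into the part of $(\C^*)^n$ where
$|\zeta|\le r+\sqrt n\,\delta(r+1)$. This part lies in $W$ when $\delta$ is
small.
\end{proof}

\begin{proposition}\label{prop:simplex}
The polytope $P$ contains a simplex of size
$\lambda:=\min\{\lambda(\ell)\mid u(\ell)=0\}$.
\end{proposition}

\begin{proof}
Note that $\lambda>0$ by~\eqref{eq:positive}. Keep $\lambda$ fixed. We prove
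the statement for every nonempty set $P$ of the form~\eqref{eq:tower} such that
\begin{itemize}
\item each $h_\ell$ is affine with integral linear part and is positive on $P$;
\item each constant $h_\ell$ is at least $\lambda$.
\end{itemize}
We use induction on $m$. For $m=0$ the set is a point and there is nothing to
prove.

Let $m\ge1$. Put $d=n-n_1$, and let $Q\subset\R^d_{\ge0}$ be the convex set
defined by the inequalities with $\ell\ge2$, so that
\[
 P=\{(y_1,y')\mid y'\in Q,\ y_1\ge0,\ |y_1|_1\le h_1(y')\}.
\]
The function $h_1$ is positive somewhere on $Q$, because $P$ is nonempty. It
has no zero $y'\in Q$, since $(0,y')$ would then be a point of $P$ where $h_1$
vanishes. So $h_1>0$ on $Q$, and $\{0\}\times Q\subset P$. Thus $Q$ inherits
the hypotheses, and by induction it contains a simplex of size $\lambda$.
Label its vertices $v_0,\dots,v_d$ so that $h_1(v_0)$ is the largest of the
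values $h_1(v_i)$.

We claim that $h_1(v_0)\ge\lambda$. If $h_1$ is constant, this is a hypothesis.
Otherwise $h_1(v_0)>h_1(v_i)$ for some $i$. The difference lies in
$\lambda\Z$, and $h_1(v_i)>0$, so $h_1(v_0)>\lambda$.

By the claim, the points $(\lambda e_1^k,v_0)$ with $1\le k\le n_1$ lie in $P$.
Together with $(0,v_0),\dots,(0,v_d)$ they span a simplex of size $\lambda$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section we compute one three-point Gromov--Witten invariant of the
bundle in Lemma~\ref{lem:bundle}. We begin with the foundational result that we
use.

Let $(M,\omega)$ be a closed connected symplectic manifold, $J$ a compatible
almost complex structure, and $A\in H_2(M;\Z)$. Let $\Mbar(A,J)$ be the compact
space of $J$-holomorphic stable maps $\varphi\colon\Sigma\to M$ of genus zero
and class $A$ with three marked points. Let
$\ev=(\ev_1,\ev_2,\ev_3)\colon\Mbar(A,J)\to M^3$ be the evaluation map. Call
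$\varphi$ \textbf{regular} if it has no nontrivial automorphism and its
linearized Cauchy--Riemann operator is surjective. For integrable $J$,
surjectivity means $H^1(\Sigma,\varphi^*TM)=0$.

\begin{theorem}[{\cite[Section~9 and Lemma~5.2.6]{Par16}}]\label{thm:vfc}
The space $\Mbar(A,J)$ carries a virtual fundamental class
$[\Mbar(A,J)]^{\mathrm{vir}}$, a linear functional on its rational \v{C}ech
cohomology, with the following properties.
\begin{enumerate}
\item For $\alpha\in H^*(M^3;\Q)$, the number
$\GW_A(\alpha):=\langle[\Mbar(A,J)]^{\mathrm{vir}},\ev^*\alpha\rangle$ is
independent of $J$.
\item If all elements of $\Mbar(A,J)$ are regular, then $\Mbar(A,J)$ is a
closed oriented topological manifold and the virtual class is its fundamental
class.
\end{enumerate}
\end{theorem}

We write $[X]$ for the Poincar\'e dual of a submanifold $X$.

\begin{proposition}[Gromov~\cite{Gr85}]\label{prop:gromov}
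If $A\ne0$ and $\GW_A([pt]\times\beta)\ne0$ for some
$\beta\in H^*(M^2;\Q)$, then $w_G(M)\le\omega(A)$.
\end{proposition}

\begin{proof}
Let $\iota\colon B^{2n}(R)\to M$ be a symplectic embedding, and let $r<R$.
Choose a compatible $J$ that makes $\iota$ holomorphic on $B^{2n}(r)$. The
class $[pt]$ vanishes on $M\setminus\{\iota(0)\}$. If $\ev_1$ missed
$\iota(0)$, we would have $\ev_1^*[pt]=0$, and the invariant would vanish. So
some stable map of class $A$ passes through $\iota(0)$. Its domain is connected
and $A\ne0$, so one of its nonconstant components passes through $\iota(0)$.
This component gives a closed holomorphic curve through the center of the open
ball of radius $r$. By the monotonicity inequality for holomorphic curves in
$\C^n$, that curve has area at least $\pi r^2$. All components have nonnegative
area, so $\pi r^2\le\omega(A)$. Now let $r\to R$.
\end{proof}

\begin{lemma}\label{lem:count}
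Let $q\colon M=\PP(\underline{\C}\oplus E)\to N$ be a projective bundle over a
connected projective manifold, with $E$ of rank $d\ge1$, and let $\omega$ be a
K\"ahler form on $M$. Put $Z=\PP(\underline{\C})$ and $H=\PP(E)$, and let $A$
be the class of a line in a fiber. Then
\[
 \GW_A([pt]\times[Z]\times[H])=\pm1 .
\]
\end{lemma}

\begin{proof}
Take $J$ to be the complex structure of $M$, and let
$\varphi\colon\Sigma\to M$ belong to $\Mbar(A,J)$. Since $q_*A=0$ and $N$ is
projective, $q\circ\varphi$ is constant. So $\varphi$ maps into one fiber,
where it has degree $A\cdot H=1$. Thus one component of $\Sigma$ is mapped
isomorphically onto a line, and $\varphi$ is constant on any other component.
In particular $\varphi$ has no nontrivial automorphism. In the exact sequence
\[
 0\to\varphi^*T\PP^d\to\varphi^*TM\to\varphi^*q^*TN\to0 ,
\]
the last bundle is trivial, and the first is a quotient of a trivial bundle
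because $\PP^d$ is homogeneous. As $\Sigma$ is a curve with
$H^1(\Sigma,\mathcal O_\Sigma)=0$, it follows that
$H^1(\Sigma,\varphi^*TM)=0$. So every $\varphi$ is regular. By
Theorem~\ref{thm:vfc}(2), the invariant is the ordinary intersection number of
$\ev$ with $\{p\}\times Z\times H$, for any $p\in M$.

Choose $p\notin Z\cup H$. If $\varphi$ has a constant component, then by
stability two of its marked points have the same image. Since $\{p\}$, $Z$ and
$H$ are pairwise disjoint, such maps do not contribute. We may therefore take
$\Sigma=\PP^1$ with marked points $0,1,\infty$.

Trivialize $E$ near $q(p)$ and write $p=(b_0,[1:c])$, where
$c\in\C^d\setminus\{0\}$. The maps with $\varphi(0)$ near $p$ are
\[
 \varphi(t)=\bigl(b,\,[\,1+ts:v+tw\,]\bigr),\qquad
 b\in N,\quad s\in\C,\quad v,w\in\C^d,
\]
with $(b,v)$ near $(b_0,c)$ and with $(1,v)$ and $(s,w)$ linearly independent.
Here $(b,v,w,s)$ are local coordinates on $\Mbar(A,J)$. The three conditions
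$\varphi(0)=p$, $\varphi(1)\in Z$ and $\varphi(\infty)\in H$ read
\[
 (b,v)=(b_0,c),\qquad v+w=0,\qquad s=0 .
\]
This linear system is invertible, and its solution has $(1,v)=(1,c)$ and
$(s,w)=(0,-c)$, which are independent. So the intersection is a single
transverse point.
\end{proof}

\begin{proposition}\label{prop:upper}
A generalized Bott manifold $M$ with moment polytope~\eqref{eq:P} satisfies
$w_G(M)\le\lambda(\ell)$ for every $\ell$ with $u(\ell)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bundle}, Lemma~\ref{lem:count} applies to $M$ with
$\omega(A)=\lambda(\ell)$. Now use Proposition~\ref{prop:gromov}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Examples}\label{sec:examples}

The two examples below are not needed for the proof. In both we translate $P$
so that $\lambda_\ell^k=0$ for $k\ge1$, and we write $\lambda_\ell$ for
$\lambda_\ell^0$. When $n_\ell=1$ we drop the upper index on $y_\ell^1$ and
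$e_\ell^1$.

\begin{example}
The five-stage manifold worked out in~\cite[Section~3]{HLS} has
$(n_1,\dots,n_5)=(1,1,1,1,2)$ and
\begin{gather*}
 h_1=\lambda_1-3y_2,\qquad h_2=\lambda_2+y_3-2y_4-y_5^1,\qquad
 h_3=\lambda_3-4y_4,\\
 h_4=\lambda_4-2y_5^1+2y_5^2,\qquad h_5=\lambda_5 .
\end{gather*}
Only $h_5$ is constant, so $\lambda=\lambda_5$. In the $y$-coordinates the
induction starts from the triangle with vertices $0$, $\lambda e_5^1$,
$\lambda e_5^2$. For $\ell=4,3,2,1$ in turn, it adds $\lambda e_\ell$ to a
vertex at which $h_\ell$ is largest. One choice gives the new vertices
\[
 \lambda(e_4+e_5^2),\qquad \lambda e_3,\qquad \lambda(e_2+e_3),\qquad
 \lambda e_1 .
\]
This is the simplex found in~\cite{HLS}, obtained here without comparing the
numbers $\lambda_\ell$.
\end{example}

\begin{example}
Take $(n_1,n_2)=(3,1)$ with $h_1=\lambda_1+5y_2$ and $h_2=\lambda_2$. The width
is $\lambda_2$, however small $\lambda_1>0$ may be. The face $y_2=0$
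corresponds to a copy of $\PP^3$ whose lines have area $\lambda_1$ and Chern
number $-1$. So this manifold is neither Fano nor semipositive, which is why
Theorem~\ref{thm:vfc} is quoted for arbitrary closed symplectic manifolds.
These lines play no role in Lemma~\ref{lem:count}, because the bundle
projection does not contract them.
\end{example}

\end{document}
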